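\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\newcommand{\sdot}{\!\cdot\!}
\newcommand{\SLASH}[1]{/\!\!\! #1}
\newcommand{\dd}{{\rm d}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lb}{\bar\lambda}

\title{COMPLETE PSEUDOSCALAR-SCALAR TRIANGLE FORM FACTORS \\
FROM TWO-BODY LIGHT FRONT WAVE FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The covariant triangle amplitude for a pseudoscalar to scalar meson transition, including its
pair-creation, zero-mode and higher Fock contributions, is written exactly as an overlap of the
two-body light-front wave functions in impact parameter space. The resulting form factors $f_+$,
$f_-$ and $f_T$ do not depend on the light-front orientation. For bound mesons they hold over the
whole decay range, with no inversion of the Nakanishi representation and no continuation in $q^2$.
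For Gaussian wave functions, as used for $B\to f_0(980)$, they reduce to double integrals of
elementary functions.
\end{abstract}
\maketitle

\section{Covariant Light Front Formalism and the Pair Term}
Covariant Light-Front Dynamics~\cite{CDKM} (CLFD) describes a meson by its Fock components on a
plane with light-like normal $\omega$. Leitner, El-Bennich, Loiseau and Dedonder~\cite{LELD,ELDL}
applied it to the decay of a pseudoscalar meson (momentum $P_1$, mass $M_1$) into a scalar meson
($P_2$, $M_2$). With $q=P_1-P_2$, the axial and tensor currents,
$\bar q_2\gamma^\mu\gamma^5q_1$ and $\bar q_2\sigma^{\mu\nu}\gamma^5q_1$, have the matrix elements
\begin{align}\label{ff}
J^\mu&=(P_1+P_2)^\mu f_+(q^2)+q^\mu f_-(q^2)\ ,\nonumber\\
J^{\mu\nu}&=-\frac{2if_T(q^2)}{M_1+M_2}\,(P_1^\mu P_2^\nu-P_1^\nu P_2^\mu)\ .
\end{align}
In Ref.~\cite{LELD}, $f_\pm$ are obtained for $0<q^2<q^2_{max}=(M_1-M_2)^2$ from the two-body
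diagram, after a term proportional to $\omega^\mu$ has been projected out.

The projection does not remove all the dependence on $\omega$. A time-like $q$ cannot be orthogonal
to $\omega$, so in a decay $y=\omega\sdot P_2/\omega\sdot P_1$ is smaller than one, and the
extracted $f_\pm$ depend on $y$. The two-body diagram omits the pair term, in which the spectator
carries a fraction $x>y$ of $\omega\sdot P_1$. It also omits higher Fock components. Both are
contained in the Mandelstam triangle~\cite{Mand} built from Bethe-Salpeter (BS) amplitudes, which
we call the complete amplitude.

Most light-front calculations are done at $\omega\sdot q=0$, with a prescription for the zero modes,
and then continued to $q^2>0$~\cite{Jaus,CCH,Chang}. For pseudoscalar transitions,
Choi~\cite{Choi} has recently proved that two extractions of $f_-$ agree in a valence model, and has
continued its Gaussian overlaps to time-like $q^2$. As he points out, that model is not a reduction
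of the triangle. The dispersion approach~\cite{Mel,ELDL} covers the decay region for two-body wave
functions of the invariant mass alone. The pair term has been modelled or
estimated~\cite{CCH97,JiChoi,Heger,Lih}. It can also be attached to a two-body overlap by an
inverse Laplace or Radon transform~\cite{Muller,Chouika}.

The closest result to ours is due to Carbonell, Frederico and Karmanov~\cite{CFK1,CFK2}. They
showed, for spinless constituents, that the two-body wave function fixes the Nakanishi
weight~\cite{Nak}, and through it the complete form factor. To find the weight, however, one must
either regularize an ill-posed integral equation~\cite{CFK1} or know the wave function at complex
momenta~\cite{CFK2}.

Here we eliminate the weight. The complete amplitude is given by an explicit overlap,
Eq.~(\ref{main}), of the two-body wave functions at real arguments. To our knowledge this formula
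is new. It yields the three form factors in Eq.~(\ref{result}), and it obeys a continuity bound
that is uniform in $q^2\le q^2_{max}$. We keep the Dirac vertices $\gamma^5$ and $1$ of
Ref.~\cite{LELD}, free quark propagators and a point-like current. All statements of exactness
refer to the triangle with these ingredients.

\section{Pseudoscalar and Scalar Particles on and off the Light Front}
Meson $i=1,2$ contains a spectator antiquark of mass $m_3$ and momentum $k$, and a quark of mass
$m_i$. Until the last section we assume
\begin{equation}\label{bound}
M_i<m_i+m_3\ ,\qquad |M_1-M_2|<m_1+m_2\ .
\end{equation}
These inequalities say that neither the mesons nor the current can produce a free quark pair. The
two-body wave function is $A_i\,\bar u\,\Gamma_i\,v/\sqrt2$, with $\Gamma_1=\gamma^5$,
$\Gamma_2=1$ and $A_i$ real. Its variables are $x=\omega\sdot k/\omega\sdot P_i$ and
$\rho={\bf R}_\perp^2=-(k-xP_i)^2$. We define
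\begin{align}
\psi_i(x,\rho)&=\frac{A_i(x,\rho)}{x(1-x)}\ ,\nonumber\\
\kappa_i^2(x)&=(1-x)m_3^2+xm_i^2-x(1-x)M_i^2\ .
\end{align}
The free invariant mass obeys $M_0^2-M_i^2=(\rho+\kappa_i^2)/[x(1-x)]$, and $\kappa_i^2>0$ on
$[0,1]$ by Eq.~(\ref{bound}).

The BS amplitude with the same Dirac vertex is
\begin{equation}\label{BS}
(\SLASH k_i+m_i)\,\Gamma_i\,(m_3-\SLASH k)\,\varphi_i(k)\ ,\qquad k_i=P_i-k\ .
\end{equation}
Its two-body component is found by placing it between two factors $\SLASH\omega$ and integrating
along $\omega$~\cite{CDKM}. The Dirac factor is constant along this line, since
$\SLASH\omega\,\SLASH\omega=0$. Hence
\begin{equation}\label{proj}
\psi_i(x,\rho)=\frac{\omega\sdot P_i}{i\pi}\int\dd\tau\,\varphi_i(k+\tau\omega)\ .
\end{equation}
The Nakanishi representation, with a power $p\ge2$, and its known projection~\cite{CFK1,CFK2} read
\begin{align}\label{nak}
\varphi_i&=\int_0^1\!\dd x\int_{\kappa_i^2}^\infty\!
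\frac{p\,g_i(x,\gamma)\,\dd\gamma}{[\gamma-(k-xP_i)^2-i0]^{p+1}}\ ,\nonumber\\
\psi_i&=\int_{\kappa_i^2}^\infty\frac{g_i(x,\gamma)\,\dd\gamma}{(\gamma+\rho)^p}\ .
\end{align}
Exponentiating the denominators, where they are positive, gives
\begin{align}\label{lap}
\varphi_i&=\int_0^1\!\dd x\int\dd h_i(x,\lambda)\,\lambda\,e^{\lambda(k-xP_i)^2}\ ,\nonumber\\
\psi_i&=\int\dd h_i(x,\lambda)\,e^{-\lambda\rho}\ ,
\end{align}
with $\dd h_i=\dd\lambda\,\lambda^{p-1}\!\int\dd\gamma\,g_i\,e^{-\lambda\gamma}/(p-1)!$. More
generally we allow any signed measure $\dd h_i$ on $\lambda>0$ such that
\begin{equation}\label{W}
\int_0^1\!\dd x\int|\dd h_i|\,\Bigl(m_3^2+\frac1\lambda\Bigr)\,e^{\lambda r_i^2(x)}<\infty\ ,
\end{equation}
where the function $r_i\ge0$ will be chosen in Sec.~IV. The Laplace transform is injective, so
$\psi_i$ determines $\varphi_i$. Only the existence of $h_i$ is needed for the final formula.

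The usual wave functions satisfy Eq.~(\ref{W}) for every continuous $r_i<\kappa_i$, since then
$\kappa_i^2-r_i^2\ge\delta>0$. For Eq.~(\ref{nak}), integration over $\lambda$ shows that it is
enough to have $\int\dd x\,\dd\gamma\,|g_i|\gamma^{1-p}<\infty$. For the Gaussian
\begin{equation}\label{gauss}
A_i=N_i\exp[-\beta_i(M_0^2-M_i^2)]\ ,
\end{equation}
$\dd h_i$ is a point mass $N_i(\lambda/\beta_i)e^{-\lambda\kappa_i^2}$ at
$\lambda=\beta_i/[x(1-x)]$. The integral (\ref{W}) is then at most ${\rm const}/\beta_i$. The scalar
wave function of Ref.~\cite{LELD} has an extra factor $1/M_0$. It is covered as well, because
\begin{equation}\label{super}
\frac1{M_0}=\int_0^\infty\frac{\dd\beta}{\sqrt{\pi\beta}}\,e^{-\beta M_0^2}\ .
\end{equation}

Our input is the wave function at impact parameter $b=2\sqrt w$,
\begin{equation}\label{U}
U_i(x,w)=\int_0^\infty\dd\rho\,J_0(2\sqrt{\rho w})\,\psi_i(x,\rho)\ .
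\end{equation}
This transform maps $e^{-\lambda\rho}$ to $e^{-w/\lambda}/\lambda$, so that for $w>0$
\begin{equation}\label{Un}
U_i^{(n)}\equiv(-\partial_w)^nU_i=\int\dd h_i\,\lambda^{-n-1}e^{-w/\lambda}\ .
\end{equation}
The reason for this choice is that the BS amplitude at quark separation $z$ depends only on $z^2$
and $P_i\sdot z$, and $z^2=-b^2$ on the light front. Thus $U_i$ already describes every space-like
separation. This observation, and a representation like Eq.~(\ref{lap}), underlie Radyushkin's
virtuality distributions~\cite{Rad}.

\section{Complete $\boldsymbol{P\to S}$ Transition Form Factors}
Let $D_j=m_j^2-k_j^2$, with $k_3=k$, and write
\begin{equation}\label{loop}
\langle Q\rangle=\int\frac{\dd^4k}{i\pi^2}\,Q(k)\,\varphi_1(k)\,\varphi_2(k)\ .
\end{equation}
In the triangle the two amplitudes (\ref{BS}) are joined by the inverse spectator propagator
$m_3+\SLASH k$. Up to the relative phase of the meson states, this gives
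\begin{align}\label{tri}
J^\mu&=\frac{\langle D_3N^\mu\rangle}{32\pi^2}\ ,\\
N^\mu&={\rm Tr}\bigl[(\SLASH k_2+m_2)\gamma^\mu\gamma^5(\SLASH k_1+m_1)\gamma^5
(m_3-\SLASH k)\bigr]\ .\nonumber
\end{align}
For $J^{\mu\nu}$ one replaces $\gamma^\mu$ by $\sigma^{\mu\nu}$. The diagram retained in
Ref.~\cite{LELD} is
\begin{equation}\label{two}
J^\mu_{2b}=\frac1{32\pi^3}\int_0^y\!\dd x\int\dd^2{\bf R}_\perp\,x'\,\psi_1\psi_2\,N^\mu\ ,
\end{equation}
where $x'=x/y$ is the argument of $\psi_2$ and all three quarks are on shell. The two
normalizations agree. Indeed, for $\varphi_i=1/(D_iD_3)$ one has $\psi_i=1/(\rho+\kappa_i^2)$, and
the spectator pole turns $\dd^4k/(i\pi^2D_3)$, $1/D_1$ and $1/D_2$ into
$\dd x\,\dd^2{\bf R}_\perp/(\pi x)$, $x\psi_1$ and $x'\psi_2$.

We evaluate Eq.~(\ref{tri}) in three steps. From now on $x$ and $x'$ are \emph{independent}
variables in $[0,1]$, belonging to mesons 1 and 2. We set
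\begin{multline}\label{t}
t=(xP_1-x'P_2)^2\\=(xM_1-x'M_2)^2-xx'(q^2_{max}-q^2)\ .
\end{multline}
We assume that Eq.~(\ref{W}) holds with functions $r_i$ such that
\begin{equation}\label{T}
t\le[r_1(x)+r_2(x')]^2\quad\text{for all }x,x'\ .
\end{equation}
Section~IV shows that such functions exist.

The first step is the loop integration. Define $\Lambda=\lambda_1+\lambda_2$,
$\lb=\lambda_1\lambda_2/\Lambda$ and
\begin{equation}\label{xi}
\xi=\frac{x\lambda_1}\Lambda\ ,\qquad\eta=\frac{x'\lambda_2}\Lambda\ ,\qquad\zeta=\frac1\Lambda\ .
\end{equation}
With $\bar k=\xi P_1+\eta P_2$ and $k=\bar k+l$, the exponents in Eq.~(\ref{lap}) add up to
$\Lambda l^2+\lb t$. The Wick-rotated integral over $l$ equals $\Lambda^{-2}$ times a Gaussian
average $\mathsf E$, with $\mathsf E(l^\mu l^\nu)=-\zeta g^{\mu\nu}/2$. For a polynomial $Q$ of
degree at most five we therefore have $\langle Q\rangle=[\mathsf E\,Q]$, where
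\begin{equation}\label{br}
[G]\equiv\int\dd x\,\dd x'\!\int\dd h_1\dd h_2\,\frac{\lb}{\Lambda}\,e^{\lb t}\,G(\xi,\eta,\zeta)\ .
\end{equation}
Here $G$ is a polynomial of degree at most two in $\zeta$. The integral converges absolutely by
Eq.~(\ref{W}), because $0\le\xi,\eta\le1$ and
\begin{equation}\label{ineq}
\frac{\lb}{\Lambda}\,\zeta^j\le(\lambda_1\lambda_2)^{-j/2}\ ,\quad
\lb\,(r_1+r_2)^2\le\lambda_1r_1^2+\lambda_2r_2^2\ .
\end{equation}
The second relation is the Cauchy-Schwarz inequality.

For the amplitudes (\ref{nak}), with $r_i<\kappa_i$, Eq.~(\ref{br}) equals the Minkowski integral.
At fixed $x,x',\gamma_1,\gamma_2$ that integral is a one-loop two-point function of $t$. The Wick
rotation is legitimate for $t<0$. Both expressions are analytic for
$t<(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2$, and this range includes Eq.~(\ref{T}).

For other measures Eq.~(\ref{br}) defines the loop. In the Gaussian case it is the limit of Feynman
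integrals. To see this, put $X=M_0^2-M_i^2$. The power law $(1+\beta_iX/p)^{-p}$ is of the type
(\ref{nak}), with a point mass as weight. It is also the average of $e^{-\beta X}$ over a gamma
distribution in $\beta$, which concentrates at $\beta_i$ as $p\to\infty$, while the mean of
$1/\beta$ tends to $1/\beta_i$. For two Gaussians, $\beta_1\beta_2[G]$ is bounded and continuous in
$\beta_1,\beta_2$. The power-law results thus converge to the Gaussian one.

Equation (\ref{br}) is a form of the familiar expression in terms of Nakanishi
weights~\cite{HK,CFK1}. The second step removes these weights. We introduce the kernels
\begin{equation}\label{K}
\KK_n(w,t)=\sum_{s=0}^\infty\frac{t^s\,w^{s+n}}{s!\,(s+n)!}
=\Bigl(\frac wt\Bigr)^{n/2}I_n(2\sqrt{wt})\ ,
\end{equation}
where $I_n$ is the modified Bessel function. They are entire in $t$, and term by term integration
gives
\begin{equation}\label{KL}
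\int_0^\infty\dd w\,\KK_n(w,t)\,e^{-w/\lb}=\lb^{\,n+1}e^{\lb t}\ .
\end{equation}
Since $1/\lb=1/\lambda_1+1/\lambda_2$, the exponential on the left factorizes. For
$n=a+c+j+1$ it follows that
\begin{multline}\label{fact}
\int_0^\infty\dd w\,\KK_n(w,t)\,\frac{e^{-w/\lambda_1}}{\lambda_1^{c+j+1}}\,
\frac{e^{-w/\lambda_2}}{\lambda_2^{a+j+1}}\\
=\frac{\lb}{\Lambda}\,e^{\lb t}\,\Bigl(\frac{\lambda_1}\Lambda\Bigr)^a
\Bigl(\frac{\lambda_2}\Lambda\Bigr)^c\frac1{\Lambda^j}\ .
\end{multline}
We multiply by $x^ax'^c$ and integrate with $\dd x\,\dd x'\dd h_1\dd h_2$. The order of the
integrations may be exchanged. Indeed, $|\KK_n(w,t)|\le\KK_n(w,t_+)$ with $t_+=\max(t,0)$, so the
absolute integral is bounded by Eq.~(\ref{br}) with $|\dd h_i|$ and $t_+$, which is finite by
Eq.~(\ref{ineq}). The integrals over $h_1$ and $h_2$ are now those of Eq.~(\ref{Un}). We obtain,
for all $a,c\ge0$ and $j=0,1,2$,
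\begin{multline}\label{main}
[\xi^a\eta^c\zeta^j]=\int_0^1\!\dd x\,x^a\int_0^1\!\dd x'\,x'^c\int_0^\infty\!\dd w\\
\times\KK_{a+c+j+1}(w,t)\;U_1^{(c+j)}(x,w)\;U_2^{(a+j)}(x',w)\ .
\end{multline}
This is the overlap formula. It contains only the two-body wave functions, and $\omega$ does not
appear in it. Bessel kernels are a standard tool for two-point loops~\cite{GKP}, and the raised
index corresponds to the dimension shift used for tensor integrals~\cite{Dav}.

The third step is the Dirac algebra. With $\mu_1=m_1-m_3$ and $\mu_2=m_2+m_3$, the traces are
\begin{multline}\label{N}
\tfrac14N^\mu=P_1^\mu(P_2\sdot k-m_3\mu_2)+P_2^\mu(P_1\sdot k+m_3\mu_1)\\
-k^\mu(P_1\sdot P_2+\mu_1\mu_2)+D_3\,(P_1+P_2-k)^\mu
\end{multline}
and
\begin{equation}\label{NT}
\tfrac i4N^{\mu\nu}=\bigl(\mu_2\,P_1\!\wedge k-\mu_1\,k\wedge\!P_2
-m_3\,P_1\!\wedge\!P_2\bigr)^{\mu\nu},
\end{equation}
where $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$. We write $D_3=d-2\bar k\sdot l-l^2$, with
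\begin{equation}\label{d}
d=m_3^2-(\xi+\eta)(\xi M_1^2+\eta M_2^2)+\xi\eta\,q^2\ .
\end{equation}
The averages needed are $\mathsf E\,l^2=-2\zeta$, $\mathsf E\,(l^2)^2=6\zeta^2$ and
$\mathsf E(l^\mu l^\nu l^2)=\tfrac32\zeta^2g^{\mu\nu}$. Using $\bar k^2=m_3^2-d$, one finds
$\mathsf E\,D_3^n=s_n$ and $\mathsf E(k^\mu D_3^n)=\bar k^\mu v_n$, where
\begin{align}\label{sv}
s_1&=d+2\zeta\ ,&s_2&=d^2+6d\zeta+6\zeta^2-2m_3^2\zeta\ ,\nonumber\\
v_1&=d+3\zeta\ ,&v_2&=d^2+8d\zeta+12\zeta^2-2m_3^2\zeta\ .
\end{align}
The explicit terms in $P_1\sdot P_2$ cancel, which leaves
$\mathsf E(D_3N^\mu)=4(G_1P_1^\mu+G_2P_2^\mu)$ and
$\mathsf E(D_3N^{\mu\nu})=-4iG_T(P_1\wedge P_2)^{\mu\nu}$, with
\begin{align}\label{G}
G_1&=(\eta M_2^2-\xi\mu_1\mu_2)v_1-m_3\mu_2s_1+s_2-\xi v_2\ ,\nonumber\\
G_2&=(\xi M_1^2-\eta\mu_1\mu_2)v_1+m_3\mu_1s_1+s_2-\eta v_2\ ,\nonumber\\
G_T&=(\eta\mu_2-\xi\mu_1)v_1-m_3s_1\ .
\end{align}
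Comparison with Eq.~(\ref{ff}) gives the complete form factors,
\begin{equation}\label{result}
f_\pm=\frac{[G_1\pm G_2]}{16\pi^2}\ ,\qquad f_T=\frac{(M_1+M_2)\,[G_T]}{16\pi^2}\ ,
\end{equation}
in which each monomial in $\xi,\eta,\zeta$ is evaluated by Eq.~(\ref{main}).

The same expressions normalize the states. The elastic vector current of quark $i$ is obtained by
taking both wave functions and meson masses to be those of meson $i$, with $\mu_2\to-\mu_1$ for the
pseudoscalar and $\mu_1\to-\mu_2$ for the scalar. One then imposes $f_+(0)=1$, instead of setting
the two-body probability to one.

\section{Momentum Range and Stability}
It remains to choose $r_1$ and $r_2$. Equation (\ref{bound}) states that the intervals
$(-m_3,m_3)$ and $(M_i-m_i,M_i+m_i)$, $i=1,2$, meet pairwise. Three such intervals have a common
point $e$. We take
\begin{equation}\label{r}
r_i(x)=|xM_i-e|\ .
\end{equation}
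Then
\begin{multline}
\kappa_i^2-r_i^2=(1-x)(m_3^2-e^2)\\+x\,\{m_i^2-(M_i-e)^2\}>0\ ,
\end{multline}
so Eq.~(\ref{W}) holds for the Nakanishi and Gaussian wave functions of Sec.~II. For
$q^2\le q^2_{max}$, Eq.~(\ref{t}) gives $t\le(xM_1-x'M_2)^2\le(r_1+r_2)^2$, which is
Eq.~(\ref{T}). Hence, \emph{for these wave functions and masses obeying Eq.~(\ref{bound}),
Eqs.~(\ref{main}) and (\ref{result}) converge absolutely and give the complete amplitude at every
$q^2\le q^2_{max}$, zero recoil included.}

The range extends further. Completing the square gives
\begin{equation}\label{LD}
\lambda_1\kappa_1^2+\lambda_2\kappa_2^2-\lb t=\Lambda\DD\ ,
\end{equation}
where
\begin{multline}\label{D}
\DD=\xi m_1^2+\eta m_2^2-\xi\eta\,q^2\\+(1-\xi-\eta)(m_3^2-\xi M_1^2-\eta M_2^2)
\end{multline}
is the Feynman denominator of the point-like triangle. The minimum of
$(\lambda_1\kappa_1^2+\lambda_2\kappa_2^2)/\lb$ over $\lambda_1,\lambda_2$ is
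$(\kappa_1+\kappa_2)^2$. If $\DD>0$ for all $\xi,\eta\ge0$ with $\xi+\eta\le1$, it follows that
$t<(\kappa_1+\kappa_2)^2$ on the closed unit square. Then $r_i=\theta\kappa_i$ satisfies
Eq.~(\ref{T}) for some $\theta<1$. The overlap formula therefore holds up to the first singularity
of the triangle, which is $q^2=(m_1+m_2)^2$ or the anomalous threshold~\cite{KSW}.

We now bound the effect of an error in the wave functions. By Poisson's integral for $I_n$, the
quantity $n!\,\KK_n/w^n$ is the mean of $\exp(2\sqrt{wt}\cos\phi)$ with weight $\sin^{2n}\phi$.
With Eq.~(\ref{T}) this gives $|\KK_n|\le w^ne^{2(r_1+r_2)\sqrt w}/n!$. Define
\begin{equation}\label{norm}
\|U_i\|_{a,j}=\int_0^1\!\dd x\Bigl(\int_0^\infty\!\!\dd w\,w^{2a+j+1}e^{4r_i\sqrt w}\,
|U_i^{(a+j)}|^2\Bigr)^{\frac12}.
\end{equation}
The Cauchy-Schwarz inequality in $w$ yields
\begin{equation}\label{stab}
\bigl|[\xi^a\eta^c\zeta^j]\bigr|\le\frac{\|U_1\|_{c,j}\,\|U_2\|_{a,j}}{(a+c+j+1)!}\ .
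\end{equation}
With the choice (\ref{r}), the right side is the same for all $q^2\le q^2_{max}$.

These norms are finite. The inequality $2r\sqrt w\le\theta w/\lambda+\lambda r^2/\theta$, with
$\theta<1$, bounds the norm of $e^{-w/\lambda}/\lambda$ by a constant times
$\lambda^{-j/2}e^{\lambda r^2/\theta}$. This is integrable against $|\dd h_i|$ by Eq.~(\ref{W}),
since $r_i/\sqrt\theta<\kappa_i$ for $\theta$ close to one.

The form factors are bilinear in $U_1$ and $U_2$. An error $\delta U_i$ therefore changes them,
over the whole decay region, by at most a constant times a finite sum of norms of $\delta U_i$. The
Nakanishi weight obeys no such bound. If $\delta g_i$ is $\cos(L\gamma)$ times a smooth function of
compact support in $\gamma>\kappa_i^2$, integration by parts in $\gamma$ shows that these norms
decrease faster than any power of $L$, while $\delta g_i$ does not decrease. This is consistent
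with the stable form factors found from unstable weights in Ref.~\cite{CFK1}. Because of the
exponential in Eq.~(\ref{norm}), the tail of $U_i$ at large $b$ must still be known.

\section{Analytical Application}
We first take a case in which every integral can be done by hand. Let $m_1=m_2=m_3=1$, let
$M_1\to0$ with $M_2/M_1$ and $q^2/M_1^2$ fixed, and let
\begin{equation}\label{WC}
\psi_i=c_i\,\frac{6x(1-x)}{(1+\rho)^2}\ .
\end{equation}
Then $t=0$, $d=1$, $\mu_1=0$ and $\mu_2=2$. Apart from the factor $6c_ix(1-x)$, the functions
$U_i$, $U_i^{(1)}$ and $U_i^{(2)}$ are $bK_1(b)$, $2K_0(b)$ and $4K_1(b)/b$, where $K_n$ is the
Macdonald function. We use $\int_0^\infty b^5K_1^2\,\dd b=8/5$ and
$\int_0^\infty b^5K_0^2\,\dd b=16/15$. In units of $c_1c_2$, Eq.~(\ref{main}) gives
\begin{equation}
[1]=\tfrac15\ ,\qquad[\zeta]=\tfrac1{15}\ ,\qquad[\zeta^2]=\tfrac1{30}\ .
\end{equation}
An integration by parts in $w$ gives $[\xi\zeta^j]=[\eta\zeta^j]=[\zeta^j]/4$. Also,
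\begin{equation}
[s_1]=\tfrac13\ ,\quad[v_1]=\tfrac25\ ,\quad[s_2]=\tfrac23\ ,\quad[v_2]=1\ .
\end{equation}

These numbers allow an independent test. For spinless constituents, Eq.~(\ref{WC}) is the massless
ground state of the Wick-Cutkosky model. The current is then $(k_1+k_2)^\mu$, and the complete
charge is $[s_1-(\xi+\eta)v_1]=2/15$. The two-body part is
$\int\dd x\,\dd\rho\,x(1-x)\psi^2=3/35$. Their ratio is $9/14$, the two-body probability found by
Hwang and Karmanov~\cite{HK}. The overlap of two-body wave functions thus reproduces the sum over
all Fock sectors of that model.

For quarks, Eq.~(\ref{G}) gives $[G_1]=-1/4$ and $[G_2]=5/12$. For the elastic currents
$[G_1+G_2]$ equals $5/6$ (pseudoscalar) and $3/10$ (scalar). Charge normalization then gives
$c_1c_2=32\pi^2$, and
\begin{equation}
f_+=\tfrac13\ ,\qquad f_-=-\tfrac43\ .
\end{equation}
We compare with the projection $\mathcal Z=\omega\sdot J/\omega\sdot P_1=(1+y)f_++(1-y)f_-$, which
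the extraction of Ref.~\cite{LELD} leaves unchanged. Putting $k_1$ and $k_2$ on shell does not alter
$\omega\sdot N$. For an on-shell spectator, $2xP_1\sdot k=2x'P_2\sdot k=1+\rho$, so
Eq.~(\ref{N}) gives $x'\omega\sdot N=4\,\omega\sdot P_1(1+\rho-2x')$. Equation (\ref{two}) becomes
\begin{equation}
\mathcal Z_{2b}=144\,y^2\!\int_0^1\!\dd x'\,x'^2(1-x')(1-yx')
\Bigl(\frac12-\frac{2x'}3\Bigr)\ .
\end{equation}
The two-body and complete results are therefore
\begin{equation}
\mathcal Z_{2b}=\tfrac25\,y^2(3-y)\ ,\qquad\mathcal Z=\tfrac53\,y-1\ .
\end{equation}
Reference~\cite{LELD} uses $y=(M_2^2+P_1\sdot P_2)/(M_1^2+P_1\sdot P_2)$. For $M_2/M_1=1/5$ this
lies between $1/5$ and $7/19$, and $\mathcal Z_{2b}$ has the wrong sign throughout the decay region.
Working at $\omega\sdot q=0$, that is $y=1$, still gives $f_+=2/5$ instead of $1/3$. Normalizing
the two-body probabilities, here $18/25$ and $6/7$, to one increases the discrepancy. This strongly
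bound example shows that the omitted terms can dominate. It does not estimate their size in $B$
decays.

For the Gaussians (\ref{gauss}) the measures are point masses, at $\lambda_1=\beta_1/[x(1-x)]$ and
$\lambda_2=\beta_2/[x'(1-x')]$. Equations (\ref{br}), (\ref{result}) and (\ref{LD}) give
\begin{equation}\label{fg}
f_\pm=\frac{N_1N_2}{16\pi^2\beta_1\beta_2}\int_0^1\!\!\dd x\!\int_0^1\!\!\dd x'\,
\lb^2e^{-\Lambda\DD}\,(G_1\pm G_2)\ .
\end{equation}
For $f_T$ the last factor is $(M_1+M_2)G_T$. The integrand is elementary, and a factor $1/M_0$ in a
wave function adds the integration (\ref{super}). With $m_b=4.92$~GeV, $M_{B_s}=5.369$~GeV and
$M_{f_0}=0.98$~GeV~\cite{ELDL}, Eq.~(\ref{bound}) holds for any $m_s>0.49$~GeV. Equation (\ref{fg})
then gives the transition from $B_s$ to the $s\bar s$ component of $f_0(980)$ over the full range
of $q^2$.

For the non-strange component, $m_u=0.35$~GeV~\cite{ELDL} violates Eq.~(\ref{bound}), and the
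contour in Eq.~(\ref{fg}) must be rotated. Replace $\DD$ by $\DD+\epsilon$, which adds $\epsilon$
to each squared quark mass in the exponent. On each half of the $x$ interval use $\lambda_1$ as the
variable, with $x=\frac12\{1\pm(1-4\beta_1/\lambda_1)^{1/2}\}$, and do the same for $x'$. Then set
\begin{equation}
\lambda_1=4\beta_1+su\ ,\qquad\lambda_2=4\beta_2+s(1-u)\ ,
\end{equation}
with $s>0$ and $0<u<1$. On each of the four branches the measure is
$\beta_1\beta_2(\lambda_1\lambda_2)^{-3/2}\dd s\,\dd u/\sqrt{u(1-u)}$.

The integrand is analytic in the quadrant $0\le\arg s\le\pi/2$, and the factor multiplying the
exponential is polynomially bounded there. Moreover, $x\lambda_1$ equals either the bounded quantity
$2\beta_1/\{1+(1-4\beta_1/\lambda_1)^{1/2}\}$ or $\lambda_1$ minus that quantity, and likewise for
$x'\lambda_2$. It follows that $\Lambda\DD=s\DD_\infty(u)+O(1)$ uniformly, with $\DD_\infty$ real
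and bounded. For large ${\rm Re}\,\epsilon$ and ${\rm Im}\,\epsilon<0$, the $s$ contour can thus be
turned onto the positive imaginary axis. The rotated integral converges absolutely for every
${\rm Im}\,\epsilon<0$, whatever the real masses and $q^2$. Its boundary value at $\epsilon\to-i0$
is the amplitude with Feynman's prescription. It is in general complex, because such masses allow
decay into free quarks. This defect belongs to the constituent model, and a fit should preferably
respect Eq.~(\ref{bound}).

We have not refitted the wave functions, and we give no numerical prediction for
$B\to f_0(980)$. A dressed current and four-quark components of the $f_0(980)$ lie outside the
triangle (\ref{tri}). A BS amplitude with further Dirac structures needs one projected function
(\ref{proj}) per structure, and the two-body state vector does not fix all of them. Once these
functions are given, Eq.~(\ref{main}) applies to each pair, and other spins or local currents change
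only the polynomials $G$. If powers $\zeta^j$ with $j>2$ occur, the same proof holds with
$1/\lambda$ replaced by $\lambda^{-j/2}$ in Eq.~(\ref{W}).

\end{document}
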